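# Gamma factors and L-factors for all representations on p-adic Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harinck and Rubenthaler proved an explicit functional equation for zeta integrals on certain p-adic symmetric spaces, for representations induced from generic characters. We prove the functional equation for every representation of finite length, for all thirteen families in their classification, and in every residue characteristic. We compute the gamma operator by a multiplicativity formula and, in the cuspidal case, by a Gauss sum. We also determine the L-factors of generic induced representations, and relate the gamma operator to Godement–Jacquet factors.

## 1. Introduction

### Setting

Let $F$ be a finite extension of $\mathbb Q_p$, with $p=2$ allowed. Let $q$ be its residue cardinality, $\varpi$ a uniformizer and $\psi$ a nontrivial additive character. Representations are smooth, induction is normalized, and $\mathcal S$ denotes locally constant functions of compact support.

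Let $J$ be an absolutely simple Jordan algebra over $F$ of degree $r$ and dimension $rm$, where $m=1+d(r-1)/2$. Write $\Delta$ for its generic norm, $(x,y)=\operatorname{tr}(xy)$ for its trace form, $\mathsf L(x)$ for multiplication by $x$, and $U_x=2\mathsf L(x)^2-\mathsf L(x^2)$. Let $G$ be the group of $F$-points of the identity component of the structure group. Its finitely many orbits on $\Omega=\{\Delta\ne0\}$ are symmetric spaces.

By the Kantor–Koecher–Tits construction, the pairs $(G,J)$ are the pairs $(G,V^+)$ of [HR, Table 1]. The rank $k+1$ of [HR] is the largest number of orthogonal idempotents in an isotope of $J$. Their condition $\ell=1$ means $k+1=r$.

Let $dx$ be the self-dual measure for the Fourier transform $\mathcal F\Phi(y)=\hat\Phi(y)=\int\Phi(x)\psi((x,y))\,dx$. The measure $d^*x=|\Delta(x)|^{-m}dx$ is invariant under $G$ and under inversion. For $\pi$ of finite length put $\mathcal N_\pi=\operatorname{Hom}_G(\pi,C^\infty(\Omega))$. For $\Phi\in\mathcal S(J)$ and $\phi=\eta(v)$, with $\eta\in\mathcal N_\pi$ and $v\in\pi$, put

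$$Z^\pm(\Phi,s,\phi)=\int_\Omega\Phi(x)\,\phi(x^{\pm1})\,|\Delta(x)|^{s+\frac{m-1}2}\,d^*x.\tag{1}$$

### Previous results

- Godement and Jacquet [GJ] treat all irreducible representations when $J$ is a central simple associative algebra.
- Harinck and Rubenthaler [HR, Theorems 8.3.9 and 8.4.5] prove an explicit functional equation when $p\neq2$, $\ell=1$, and $\pi$ is induced from a generic character of a minimal split parabolic subgroup of the symmetric space. They define L-factors when their invariant $e$ is $0$ or $4$. Their formula for these factors contains undetermined polynomials $Q^\pm$ [HR, Corollary 8.5.7]. The real analogue of their functional equation is in [BR].
- W.-W. Li [Li1, Li2] treats reductive prehomogeneous spaces whose open orbit is affine and is either symmetric or wavefront spherical under a split group. He proves convergence and rationality for general $\pi$. His p-adic functional equation requires an additional hypothesis on the singular orbits [Li1, §6.3], and its gamma factor is abstract.
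- Oshita and Tsuzuki [OT] compute gamma matrices for ternary quadratic spaces, for odd $p$ and under a supercuspidality assumption.

### New results

Put $T=q^{-s}$ and $R=\mathbb C[T^{\pm1}]$.

**Theorem A (functional equation).** *Let $\pi$ have finite length and $\mathcal N_\pi\neq0$.*

1. *The integrals (1) are rational in $T$. They span fractional ideals $L^\pm(s,\pi)R$, where $1/L^\pm$ is a polynomial in $T$ with constant term $1$.*
2. *There is a unique invertible $\Gamma(s)\in\operatorname{End}(\mathcal N_\pi)\otimes\mathbb C(T)$ such that, for all $\Phi,\eta,v$,*
$$Z^-(\hat\Phi,1-s,\eta(v))=Z^+(\Phi,s,(\Gamma(s)\eta)(v)).\tag{2}$$
3. *If $\dim\mathcal N_\pi=1$, then $\Gamma(s)=\varepsilon(s)L^-(1-s,\pi)/L^+(s,\pi)$ with $\varepsilon$ a monomial. In general $\det\Gamma(s)$ factors in this way, using the determinant L-factors of §2.*

*Rationality with a common denominator and equation (2) hold, in several variables, for all the spaces in Li's class above, with no hypothesis on the singular orbits.*

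To compute $\Gamma$ we use distributions. Identify a function $\phi$ with $\phi\,d^*x$. An element $\eta\in\mathcal N_\pi$ is the same as a $G$-map $\eta^*:\mathcal S(\Omega)\to\tilde\pi$. Hence $\eta(v)=v\circ\eta^*$ is a distribution for every $v$ in the full dual $\bar\pi$ of $\tilde\pi$. Call such distributions *admissible*. Equation (2) extends to them and defines an operator $\Gamma(s)$ on them.

Let $1=e_1+\dots+e_t$ be a sum of nonzero orthogonal idempotents, with Peirce decomposition $J=\bigoplus J_i\oplus\bigoplus_{i<j}J_{ij}$. Each $J_i$ is absolutely simple and has its own $r_i,\Delta_i,\Omega_i,G_i,\Gamma_i$.

For integers $n_1>\dots>n_t$, the cocharacter $c\mapsto U_{\sum c^{n_i}e_i}$ defines a *Peirce parabolic* $P=MN$, with $N$ of positive weights. Put $\Omega_M=\prod\Omega_i$. The action map $N\times\Omega_M\to\Omega$ is an open embedding with dense image. So an $N$-invariant distribution $D$ restricts to $\Omega_M$, and we put

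$$\rho D=\beta\cdot D|_{\Omega_M},\qquad \beta=\prod_{i<j}|\Delta_i|^{-dr_j/4}\,|\Delta_j|^{dr_i/4}.$$

With $\gamma_\psi$ denoting the Weil index, define functions on $\Omega_M$ by

$$W_i(x)=\prod_{j>i}\gamma_\psi\bigl(z\mapsto(U_zx_j,x_i^{-1})\ \text{ on }J_{ij}\bigr).$$

**Theorem B (multiplicativity).** *For every $N$-invariant admissible distribution $D$,*

$$\rho\,\Gamma(s)D=\Gamma_1(s)\,W_1\,\Gamma_2(s)\,W_2\cdots W_{t-1}\,\Gamma_t(s)\,\rho D.\tag{3}$$

*Here $\Gamma_i$ acts in the $i$-th variable and $W_i$ acts by multiplication.*

For example, let $\pi=\operatorname{Ind}_P^G\sigma$ with $\sigma$ of finite length. Each $w\in\sigma$ gives $v_w\in\bar\pi^N$, defined by $v_w(f)=\langle w,f(1)\rangle$. The formula $(\rho\eta)(w)=\rho(\eta(v_w))$ defines a map

$$\rho:\mathcal N_\pi\to\mathcal N_\sigma:=\operatorname{Hom}_M(\sigma,C^\infty(\Omega_M)).$$

Let $\omega_i$ be the character of $\Delta_i$. Put $\sigma_\lambda=\sigma\otimes\prod|\omega_i|^{-\lambda_i}$ and $\pi_\lambda=\operatorname{Ind}_P^G\sigma_\lambda$. By Blanc and Delorme [BD, Theorems 2.7 and 2.8], there is a dense Zariski-open set $\mathcal U$ of parameters $(q^{-\lambda_i})_i$ on which $\rho:\mathcal N_{\pi_\lambda}\to\mathcal N_{\sigma_\lambda}$ is bijective and its inverse is regular. On $\mathcal U$, formula (3) gives the whole gamma matrix of $\pi_\lambda$.

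Suppose $\mathcal N_\sigma\ne0$. Let $L_i^\pm(s,\sigma)$ be the normalized generator of the ideal spanned by the zeta integrals of the functions $\xi(w)$, $\xi\in\mathcal N_\sigma$, in the $i$-th variable.

**Theorem C (L-factors).** *For $\lambda\in\mathcal U$, the quotient*

$$L^\pm(s,\pi_\lambda)\Big/\prod_{i=1}^tL_i^\pm(s\pm\lambda_i,\sigma)$$

*is a polynomial in $T$. It equals $1$ for $\lambda$ in a dense Zariski-open set.*

The setting of [HR] is the case where $p$ is odd, $t=r\ge2$ and $\sigma$ is a character. Then $\Omega_M=(F^\times)^r$, and $M$ acts on it through $F^\times\cdot S_e^{\,r}$, for a subgroup $S_e\supset F^{\times2}$ [HR, Remark 5.2.2]. Write $\sigma^{-1}$ as the pullback of a character $(\chi_1,\dots,\chi_r)$. The operators $\Gamma_i$ are given by Tate's factors, and (3) is the main theorem of [HR].

**Corollary.** *In this setting, for generic $\chi$ and every $e$,*

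$$L^\pm(s,\pi)=\prod_{j=1}^r\ \prod_{\kappa\in\widehat{F^\times/S_e}}L(s,(\chi_j\kappa)^{\pm1}).$$

*If $e=0$ or $4$, so that $S_e=F^\times$, this holds at every point of $\mathcal U$ where no $\chi_i/\chi_j$ equals $|\cdot|$. At those points $Q^\pm=1$.*

Theorem B also applies to arbitrary $\pi$. Call $\eta\in\mathcal N_\pi$ *cuspidal* if $\rho(\eta(v))=0$ for every proper Peirce parabolic of every isotope of $J$ and every $v\in\bar\pi^N$. By (3), the cuspidal elements form a $\Gamma$-stable subspace, and $\Gamma$ on the quotient is determined by algebras of smaller degree. The next theorem handles the subspace.

**Theorem D (cuspidal case).** *Let $\eta$ be cuspidal, $v\in\pi$, $\phi=\eta(v)$ and $x\in\Omega$. For every sufficiently large lattice $\Lambda\subset J$ and $\operatorname{Re}s\ll0$,*

$$(\Gamma(s)\phi)(x)=\int_{\Lambda\cap\Omega}\psi((x,y))\,\phi(y^{-1})\,|\Delta(x)\Delta(y)|^{\frac{m+1}2-s}\,d^*y.\tag{4}$$

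*If $k\geq1$, all $Z^\pm(\Phi,s,\phi)$ lie in $R$, and (4) is a finite Gauss sum: the region where $|\Delta(y)|$ is small contributes zero. If $k=0$ and $\pi$ is irreducible, that region contributes a geometric series.*

Finally, let $J$ be the algebra of symmetric elements in a simple algebra $B$ with an orthogonal, unitary or symplectic involution $*$. Then $d=1,2,4$ respectively. These are rows (2), (5)–(7), (11) and (12) of [HR, Table 1].

The group $B^\times$ acts by $x\mapsto axa^*$, through an open subgroup of finite index in $G$. Let $\tau:B\to F$ be the $*$-invariant trace extending $\operatorname{tr}$. Let $\gamma^{\rm GJ}$ be the factor in the Godement–Jacquet functional equation for the self-dual Fourier transform with kernel $\psi(2\tau(ab))$, with no extra sign inserted. Put $W_{x_0}(x)=\gamma_\psi(a\mapsto\tau(ax_0a^*x^{-1}))$.

**Theorem E (relation with standard gamma factors).** *Let $\pi$ be any irreducible representation of $B^\times$, and let $\phi=\eta(v)$ with $\eta\in\operatorname{Hom}_{B^\times}(\pi,C^\infty(\Omega))$. Put $s^\flat=2s-1,\ s,\ s+\frac12$ for $d=1,2,4$ respectively. For every $x_0\in\Omega$,*

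$$\phi(x_0)=\gamma^{\rm GJ}(s^\flat,\tilde\pi)\,\bigl(\Gamma(s+\tfrac d2-1)^{-1}\,W_{x_0}\,\Gamma(s)^{-1}\phi\bigr)(x_0).$$

*In particular, for $d=4$,*
$$\Gamma(s-\tfrac12)\,\Gamma(s+\tfrac12)=(\pm1)^r\,\gamma^{\rm GJ}(s,\tilde\pi),$$
*with sign $+$ exactly when $B$ is split. For $B=M_r(E)$ with a unitary involution,*
$$\bigl(\Gamma(s)\circ\omega_{E/F}(\Delta)^r\bigr)^2=\gamma_\psi(N_{E/F})^{r^2}\,\gamma^{\rm GJ}(s,\tilde\pi).$$

We do not identify every cuspidal Gauss sum with an Artin factor, and we do not treat non-wavefront spaces.

## 2. Proof of Theorem A

We work in Li's generality. A connected reductive group $G$ acts on $V$ with an affine open orbit, whose set of $F$-points is $\Omega$. We use the following facts from [Li2, §2].

- The set $V\setminus\Omega$ is the zero set of the product of the basic relative invariants $\Delta_1,\dots,\Delta_l$. Call their characters $\omega_i$.
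- One has $|\det g|=|\omega(g)|^m$ for a multi-exponent $m$.
- The dual $V^\vee$ has basic characters $\omega_i^{-1}$. Its open orbit is equivariantly isomorphic to that of $V$. We write the isomorphism as $y\mapsto y^{-1}$.

Define $Z^\pm$ by (1) in multi-index notation, taking $Z^-$ on $V^\vee$ with its own invariants. Now $T_i=q^{-s_i}$ and $R=\mathbb C[T_1^{\pm1},\dots,T_l^{\pm1}]$. The space $\mathcal N_\pi$ is finite-dimensional, by [De] and [SV, Theorem 5.1.5].

A *shell* is a subset of $\Omega$ obtained by fixing all the $|\Delta_i|$. It is open and closed in $V$. Integrating shell by shell defines $Z^\pm$ as a Laurent series whose exponents are bounded below. We use this definition. It agrees with the integral where that converges, which is the case for $\operatorname{Re}s\gg0$ [Li2].

**Polar decomposition.** There are a compact set $\mathcal K\subset G$ and finitely many triples $(x,A,Q)$ such that

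$$\Omega=\bigcup\mathcal K\,\{\mu(\varpi)x:\mu\in C\}.\tag{5}$$

Here $x\in\Omega$, $A$ is a split torus, and $Q\supset A$ is a parabolic subgroup with $\mathfrak q\,x=V$. The set $C$ is the finitely generated monoid of cocharacters of $A$ whose weights on $\mathfrak q$ are nonnegative.

In the symmetric case this is [BO, Theorem 1.1], applied to each $G$-orbit. The torus $A$ is split for the involution attached to $x$, and $Q$ runs over the parabolics given by the Weyl chambers of $A$. In the split wavefront case it is the Cartan decomposition of [SV, §5.3], with $Q$ a Borel subgroup. Indeed, the wavefront condition says that the valuation cone is the image of a Weyl chamber.

**Lemma 1.** *The group $G$ has finitely many orbits on $V\setminus\Omega$. Each contains a point $x_0$ for which there is a cocharacter $\mu$ with these properties:*

- *$x_0$ is fixed by $\mu$ and by the unipotent radical $N^-_\mu$ of negative $\mu$-weights;*
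- *the integers $n_i=\langle\omega_i,\mu\rangle$ are nonnegative and not all zero.*

*Proof.* Let $y\in V\setminus\Omega$. Since $\Omega$ is dense, (5) gives $y=\lim k_j\mu_j(\varpi)x$. We may assume that the triple is fixed and that $k_j$ converges. Then $\mu_j(\varpi)x$ converges.

Consider the sequences $\langle\alpha,\mu_j\rangle$, where $\alpha$ is a weight of $A$ occurring in $x$ or in $\mathfrak q$. They are bounded below. After passing to a subsequence, each is constant or strictly increasing.

Put $\mu=\mu_2-\mu_1$. Its weights on $\mathfrak q$ and on the components of $x$ are nonnegative. Let $x_0$ be the component of $x$ of $\mu$-weight zero. Then $\lim\mu_j(\varpi)x=\mu_1(\varpi)x_0$, so $y\in Gx_0$. Since $x_0$ is a partial sum of the $A$-weight components of $x$, only finitely many $x_0$ occur.

As $c\to0$, we have $c^{n_i}\Delta_i(x)=\Delta_i(\mu(c)x)\to\Delta_i(x_0)$. Hence $n_i\ge0$. Some $n_i$ is positive because $x_0\notin\Omega$.

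Let $Y\in\mathfrak g$ have $\mu$-weight $-j<0$. Choose $Y'\in\mathfrak q$ with $Yx=Y'x$. The right side has no component of negative weight. The component of weight $-j$ on the left is $Yx_0$. Hence $Yx_0=0$. ∎

We now eliminate the singular orbits by Jacquet modules, following the strategy of [Li1, §6.3]. Put $\nu(g)=|\omega(g)|^{s+(m-1)/2}\in R^\times$. For a locally closed $G$-stable set $Y\subset V$, form the coinvariants

$$\mathcal Q(Y)=\bigl(\mathcal S(Y)\otimes\pi\otimes R\,\nu^{-1}\bigr)_G .$$

Let $Y=Gx_0$ be a singular orbit. By Frobenius reciprocity, $\mathcal Q(Y)$ is the space of $G_{x_0}$-coinvariants of $\pi\otimes R\nu^{-1}$, twisted by a modulus character. By Lemma 1, it is a quotient of $\pi_{N_\mu^-}\otimes R$ on which $\pi(\mu(\varpi))$ acts as $cT^n$, for some $c\ne0$.

The Jacquet module $\pi_{N^-_\mu}$ has finite length, and $\mu(\varpi)$ is central in the Levi subgroup. So $\pi(\mu(\varpi))$ is annihilated there by a polynomial $h$ with $h(0)=1$. Thus $h(cT^n)$ annihilates $\mathcal Q(Y)$.

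Let $p_\pi\neq0$ be the product of these polynomials over the singular orbits. Since coinvariants are right exact,

$$p_\pi\,\mathcal Q(V)\subset\operatorname{image}\bigl(\mathcal Q(\Omega)\to\mathcal Q(V)\bigr).\tag{6}$$

The map $\Phi\otimes v\mapsto Z^+(\Phi,s,\eta(v))$ factors through $\mathcal Q(V)$, and it takes values in $R$ on $\mathcal Q(\Omega)$. By (6), all its values lie in $p_\pi^{-1}R$. The same argument applies to $Z^-$. Test functions supported near one point show that the ideals contain $R$. This proves part 1.

Multiplication by $|\Delta|^{s+(m-1)/2}$ identifies $\mathcal Q(\Omega)$ with

$$(\mathcal S(\Omega)\otimes\pi)_G\otimes R=\mathcal N_\pi^*\otimes R.$$

By (6), an $R$-linear map $\mathcal Q(V)\to\mathbb C(T)$ is determined by its restriction to $\mathcal Q(\Omega)$. Every such map is therefore the integral $Z^+$ attached to a unique element of $\mathcal N_\pi\otimes\mathbb C(T)$.

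Since $\widehat{g\Phi}=|\omega(g)|^m g\hat\Phi$, the map $\Phi\otimes v\mapsto Z^-(\hat\Phi,1-s,\eta(v))$ also factors through $\mathcal Q(V)$. This gives (2). Exchanging $V$ and $V^\vee$ gives the inverse of $\Gamma$.

For part 3 take $l=1$. The linear forms $\eta\mapsto Z^\pm(\Phi,s,\eta(v))$ span $R$-lattices $\mathcal I^\pm(s)$ in $\mathcal N_\pi^*\otimes\mathbb C(T)$ that contain $\mathcal N_\pi^*\otimes R$. The *determinant L-factors* are the normalized generators of $\det\mathcal I^\pm$. By (2), $\mathcal I^-(1-s)=\mathcal I^+(s)\circ\Gamma(s)$. Taking determinants proves part 3, because the units of $R$ are monomials. ∎

We record two consequences.

First, let $v\in\bar\pi$ and let $\Phi$ be fixed by a compact open subgroup $K$. The zeta series of $\eta(v)$ equal those of $\eta(e_Kv)$, where $e_Kv\in\pi$ is the $K$-average. So (2) holds for admissible distributions. By uniqueness, $\Gamma(s)D$ depends only on $D$, and $\Gamma(s)$ commutes with $G$.

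Second, $\Gamma$ does not change when $J$ is replaced by an isotope. This replacement multiplies $\Delta$ by a constant $c$ and $dx$ by $|c|^m$. Both sides of (2) are multiplied by $|c|^{s+(m-1)/2}$.

## 3. Proof of Theorem B

### 3.1 Two blocks

Let $t=2$, and write $g^\vee$ for the inverse adjoint of $g$, so that $(gx)^{-1}=g^\vee x^{-1}$. For $y_1\in J_1$ and $x_2\in J_2$, let $a$ and $b$ be the restrictions of $2\mathsf L(y_1)$ and $2\mathsf L(x_2)$ to $J_{12}$.

We use the following Peirce identities [FK, Chapters IV and VI]. They are algebraic, so they hold over $F$. The operators $a$ and $b$ are self-adjoint and commute, and

$$\det a=\Delta_1(y_1)^{dr_2},\qquad\det b=\Delta_2(x_2)^{dr_1},\qquad (U_zx_2,y_1)=(x_2,U_zy_1)=\tfrac12(az,bz).$$

The group $N$ consists of the Frobenius transformations $n(z)$, $z\in J_{12}$, and

$$n(z)(x_1+x_2)=(x_1+U_zx_2)+bz+x_2,\qquad n(z)^\vee(y_1+y_2)=y_1-az+(y_2+U_zy_1).$$

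Since $m=m_1+dr_2/2=m_2+dr_1/2$, these formulas give $d^*x=\beta^2\,dz\,d^*x_1\,d^*x_2$. Hence $\beta(gx)=\delta_P(g)^{-1/2}\beta(x)$ for $g\in M$, which is why $\rho$ maps $\mathcal N_{\operatorname{Ind}\sigma}$ to $\mathcal N_\sigma$. The function $W_1$ is $M$-invariant, because $(U_zx_2,y_1)=(n(z)x_2,y_1)$ and $M$ normalizes $N$.

Define the mean functions

$$I^+\Phi(x_1,x_2)=|\det b|^{1/2}\!\int\Phi(n(z)(x_1+x_2))\,dz,\qquad I^-\Psi(y_1,y_2)=|\det a|^{1/2}\!\int\Psi(n(z)^\vee(y_1+y_2))\,dz.$$

Let $O^+=\{x:x_2\in\Omega_2\}$ and $O^-=\{y:y_1\in\Omega_1\}$. Integration along fibres gives surjections

$$I^+:\mathcal S(O^+)\to\mathcal S(J_1\times\Omega_2),\qquad I^-:\mathcal S(O^-)\to\mathcal S(\Omega_1\times J_2).\tag{7}$$

For general $\Phi\in\mathcal S(J)$, the function $I^+\Phi$ is Schwartz once $|\Delta_2|$ is fixed, and $I^-\Phi$ is Schwartz once $|\Delta_1|$ is fixed.

Let $\mathcal F_i$ be the Fourier transform in $J_i$. Let $\check W_i$ be $W_i$ with $x_i$ replaced by $y_i^{-1}$. The next identity is due to Muller, Bopp–Rubenthaler and Harinck–Rubenthaler [HR, §6.4]. We reprove it to fix the normalization and to include $p=2$.

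**Lemma 2.** *For $\Phi\in\mathcal S(J)$, we have $\mathcal F_2^{-1}I^-\hat\Phi=\check W_1\,\mathcal F_1I^+\Phi$ on $\Omega_1\times\Omega_2$.*

*Proof.* Fix $(y_1,x_2)$ and put $\varphi(u)=\mathcal F_1\Phi(y_1,u,x_2)$, a Schwartz function on $J_{12}$. Translate the variables $x_1$ and $y_2$, and substitute $u=bz$ and $u=-az$ respectively. This gives

$$\mathcal F_1I^+\Phi=|\det b|^{-1/2}\int\varphi(u)\,\psi\bigl(-\tfrac12(ab^{-1}u,u)\bigr)du,\tag{8}$$

$$\mathcal F_2^{-1}I^-\hat\Phi=|\det a|^{-1/2}\int\hat\varphi(u)\,\psi\bigl(\tfrac12(a^{-1}bu,u)\bigr)du.$$

For $c$ invertible and self-adjoint, Weil's formula [We] states

$$\int\hat\varphi(u)\,\psi\bigl(\tfrac12(cu,u)\bigr)du=\gamma_\psi\bigl(\tfrac12(cu,u)\bigr)\,|\det c|^{-1/2}\int\varphi(u)\,\psi\bigl(-\tfrac12(c^{-1}u,u)\bigr)du.$$

Take $c=a^{-1}b$. The substitution $u=az$ turns $\frac12(cu,u)$ into $(U_zx_2,y_1)$. ∎

### 3.2 The operators $\Gamma_i$

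Let $t$ be arbitrary. The map $M\to\prod G_i$ is surjective on Lie algebras, so its image is open and of finite index. Admissibility on $\Omega_M$ therefore means the same for both groups.

If $D$ is admissible and $N$-invariant, it factors through the Jacquet module of a representation of finite length. Hence $\rho D$ is admissible.

For $0\le i\le t$, let $Z_i(f,\phi)$ denote the zeta series on $\Omega_M$ that has type $Z^-(\cdot,1-s_j)$ in the variables $j\le i$ and type $Z^+(\cdot,s_j)$ in the variables $j>i$. The proof in §2 applies to $\prod G_j$ acting on $\prod J_j$, with $\mathcal F_i$ in place of $\mathcal F$. It gives invertible operators $\Gamma_i$, commuting with $M$, such that

$$Z_i(\mathcal F_if,\phi)=Z_{i-1}(f,\Gamma_i\phi).\tag{9}$$

Test (9) on products whose factors for $j\ne i$ lie in $\mathcal S(\Omega_j)$. This shows that $\Gamma_i$ is the operator $\Gamma(s_i)$ of $J_i$, applied in the $i$-th variable. The common denominator from §2 also shows that the factors $L_i^\pm(s,\sigma)$ exist. Finally, $Z_i(\check W_if,\phi)=Z_i(f,W_i\phi)$ by definition.

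### 3.3 Proof of (3)

Let $t=2$ and $s_1=s_2=s$. For $\Phi\in\mathcal S(O^+)$ and $\Psi\in\mathcal S(O^-)$, the changes of variables in §3.1 give, shell by shell,

$$Z^+(\Phi,s,D)=Z_0(I^+\Phi,\rho D),\qquad Z^-(\Psi,1-s,D)=Z_2(I^-\Psi,\rho D).\tag{10}$$

We choose test functions to which both formulas apply. Take

$$\Phi=\Phi_1\otimes\Phi_{12}\otimes\Phi_2,\qquad \hat\Phi_1\in\mathcal S(\Omega_1),\quad\Phi_2\in\mathcal S(\Omega_2).$$

Then $\Phi\in\mathcal S(O^+)$ and $\hat\Phi\in\mathcal S(O^-)$. Let $\Phi_{12}$ have integral $1$ and sufficiently small support around $0$. By (8),

$$h:=\mathcal F_1I^+\Phi=|\det b|^{-1/2}\,\hat\Phi_1\otimes\Phi_2 .$$

These functions $h$ span $\mathcal S(\Omega_1\times\Omega_2)$. By Lemma 2 and continuity, $I^-\hat\Phi=\mathcal F_2(\check W_1h)$. The distribution $\Gamma D$ is $N$-invariant, so (9), (10) and (2) give

$$\begin{aligned}Z_1(h,W_1\Gamma_2\rho D)&=Z_2(I^-\hat\Phi,\rho D)=Z^-(\hat\Phi,1-s,D)\\&=Z^+(\Phi,s,\Gamma D)=Z_0(I^+\Phi,\rho\Gamma D)=Z_1(h,\Gamma_1^{-1}\rho\Gamma D).\end{aligned}$$

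Hence $\rho\Gamma D=\Gamma_1W_1\Gamma_2\rho D$.

For $t>2$, use primes for the two-block decomposition $(e_1,1-e_1)$, whose second block is $J'$. Use double primes for the decomposition $(e_2,\dots,e_t)$ of $J'$. Then $N=N'N''$, the group $N''\subset M'$ acts trivially on $J_1$, and $\rho=\rho''\rho'$.

The two-block Weil factor $W'$ is $N''$-invariant. On $\Omega_M$ its quadratic form is the orthogonal sum of the forms on the spaces $J_{1j}$, so $W'$ restricts to $W_1$. Therefore

$$\rho\Gamma D=\rho''\,\Gamma_1W'\,\Gamma_{J'}\,\rho'D=\Gamma_1W_1\,\rho''\,\Gamma_{J'}\,\rho'D.$$

The induction hypothesis, applied in the variable $J'$, completes the proof. ∎

## 4. Proof of Theorem C

For $t$ blocks define $I^\pm=I''^{\pm}I'^{\pm}$ recursively, with $I^\pm$ the identity when $t=1$. Let $X_i$ be $\Omega_M$ with its $i$-th factor replaced by $J_i$.

**Lemma 3.** *One can attach linearly to $\Phi\in\mathcal S(J)$ functions $f_i$ on $X_i$, for $1\le i\le t$, such that:*

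- *(a) $f_i$ is Schwartz once the $|\Delta_j|$, $j\ne i$, are fixed;*
- *(b) on $\Omega_M$ we have $f_1=I^+\Phi$, $\ f_{i+1}=\check W_i\mathcal F_if_i$, and $\mathcal F_tf_t=I^-\hat\Phi$;*
- *(c) every element of $\mathcal S(X_i)$ equals $f_i$ for some $\Phi$.*

*Proof.* For $t=1$ take $f_1=\Phi$. For $t>1$ put $f_1=I^+\Phi$ and $H=\mathcal F_{J'}^{-1}I'^-\hat\Phi$. The function $H$ on $\Omega_1\times J'$ is Schwartz once $|\Delta_1|$ is fixed. Define $f_2,\dots,f_t$ by applying the induction hypothesis to $H(y_1,\cdot)$.

Part (a) is then clear. By Lemma 2, $H=\check W'\mathcal F_1I'^+\Phi$ on $\Omega_1\times\Omega'$. Integrating over $N''$, which preserves the shells of $\Omega'$, gives $f_2=\check W_1\mathcal F_1f_1$. The rest of (b) holds by induction.

For $i=1$, part (c) is the surjectivity of integration along fibres. For $i>1$, induction provides a suitable $H\in\mathcal S(\Omega_1\times J')$, and (7) provides $\hat\Phi$. ∎

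We treat $L^+$. The proof for $L^-$ runs through the chain (b) in the opposite direction.

**A formal identity.** Put $p_i=1/L_i^+(s_i,\sigma)$. Apply (9) with $\mathcal F_if$ supported near one point of $\Omega_M$. This shows that $p_i\Gamma_i^{-1}$ acts on $\mathcal N_\sigma$ by a matrix of Laurent polynomials in $T_i$.

Let $\phi=\xi(w)$ with $\xi\in\mathcal N_\sigma$. If $f$ is Schwartz on every shell of $\Omega_M$, then $Z_i(f,\phi)$ is a formal series in $T_1^{\pm1},\dots,T_t^{\pm1}$, with no restriction on its support. Such a series can be multiplied by a Laurent polynomial. We claim that

$$p_i\,Z_{i-1}(f_i,\phi)=Z_i(\mathcal F_if_i,\ p_i\Gamma_i^{-1}\phi).\tag{11}$$

Fix the shells in the variables $j\neq i$. By (a) and the definition of $p_i$, the left side is then a Laurent polynomial in $T_i$. By (9), the right side is the expansion of the same rational function in powers of $T_i^{-1}$. This proves (11).

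Put $W_t=1$ and

$$E_i=p_1\cdots p_i\,(\Gamma_1W_1\cdots\Gamma_iW_i)^{-1}.$$

This is a matrix of Laurent polynomials in $T_1,\dots,T_i$. Iterating (11) and using (b) gives

$$p_1\cdots p_{i-1}\,Z_0(I^+\Phi,\phi)=Z_{i-1}(f_i,E_{i-1}\phi),\tag{12}$$

$$p_1\cdots p_t\,Z_0(I^+\Phi,\phi)=Z_t(I^-\hat\Phi,E_t\phi).\tag{13}$$

The function $|\Delta|$ is bounded on the supports of $\Phi$ and $\hat\Phi$. So the total degrees of the monomials on the left of (13) are bounded below, and those on the right are bounded above. Hence **only finitely many total degrees occur in (13).**

**Specialization.** For $\lambda\in\mathcal U$, let $\eta_\lambda\in\mathcal N_{\pi_\lambda}$ satisfy $\rho\eta_\lambda=\xi\prod|\Delta_i|^{\lambda_i}$, and put $D_\lambda=\eta_\lambda(v_w)$. The translates of the $v_w$ separate the points of $\tilde\pi_\lambda$, so their $K$-averages span $\pi_\lambda^K$. Therefore the series $Z^+(\Phi,s,D_\lambda)$ generate $L^+(s,\pi_\lambda)R$ as $\Phi,\xi,w$ vary. Each of their coefficients is a regular function on $\mathcal U$.

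Suppose that all $\operatorname{Re}(\lambda_{i+1}-\lambda_i)$ are large. By [BD, Theorem 2.16] and [La, Theorem 4], $D_\lambda$ is then a continuous function vanishing outside $N\Omega_M$. Split each shell of $\Omega$ according to the shells of $\Omega_M$. The computation in (10) shows that $Z^+(\Phi,s,D_\lambda)$ is obtained from $Z_0(I^+\Phi,\phi)$ by substituting $T_i=q^{-\lambda_i}T$. The sum in each total degree converges absolutely.

By (13), the coefficients of

$$\prod_ip_i(s+\lambda_i)\cdot Z^+(\Phi,s,D_\lambda)$$

vanish outside a finite range that does not depend on $\lambda$. The parameters just considered are Zariski dense, so these coefficients vanish on all of $\mathcal U$. This proves the first assertion of Theorem C.

**Generic equality.** Given $f\in\mathcal S(X_i)$, choose $\Phi$ with $f_i=f$, by (c). The right side of (12) then has finitely many terms in each total degree. So (12) specializes to every $\lambda\in\mathcal U$ in the same way.

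Let $\xi$ vary and multiply by the adjugate of $E_{i-1}$. It follows that $L^+(s,\pi_\lambda)R$ contains the specialization of $\det E_{i-1}\cdot Z_{i-1}(f,\phi)$ for all $f$ and $\phi$. Hence it contains

$$\det E_{i-1}(s+\lambda)\,/\,p_i(s+\lambda_i).$$

The determinant is a product of nonzero one-variable Laurent polynomials in $T_1,\dots,T_{i-1}$. For generic $\lambda$, its specialization is coprime to $p_i(s+\lambda_i)$, and the $p_i(s+\lambda_i)$ are pairwise coprime. Their product then divides $1/L^+(s,\pi_\lambda)$. This proves equality. ∎

**Proof of the Corollary.** The space $\mathcal N_\sigma$ has a basis consisting of the characters $(\chi_j\kappa_j)_j$, where each $\kappa_j$ is trivial on $S_e$ and $\prod\kappa_j=1$. Since $r\ge2$, any one $\kappa_j$ can be prescribed. Tate factors of distinct characters have no common pole, so

$$L_j^\pm(s,\sigma)=\prod_\kappa L(s,(\chi_j\kappa)^{\pm1}).$$

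Theorem C gives the generic formula.

If $S_e=F^\times$, the $W_i$ are constant. By (3), $\Gamma(s)$ is a monomial times $\prod_jL(1-s,\chi_j^{-1})/L(s,\chi_j)$. There is no cancellation when no $\chi_i/\chi_j$ equals $|\cdot|$. Taking $\Phi$ or $\hat\Phi$ supported near a point in (2) gives

$$\Gamma\in L^-(1-s,\pi)R,\qquad\Gamma^{-1}\in L^+(s,\pi)R.$$

So every pole allowed by Theorem C occurs with its full order. ∎

## 5. Proof of Theorem D

Apply (2) to the characteristic function of $x+\Lambda^\perp$, normalized to have integral $1$. Its Fourier transform is $\psi((x,y))1_\Lambda(y)$. For large $\Lambda$, both $\Gamma(s)\phi$ and $|\Delta|$ are constant on $x+\Lambda^\perp$. This gives (4).

**The support of $\phi$ is compact modulo $F^\times$.** This is the argument of Kato and Takano [KT]. By (5), and since $\mathcal K^{-1}v$ is finite, it suffices to study $\eta(v)(ax)$ for one triple $(x,A,Q)$ and $a=\mu(\varpi)$, $\mu\in C$.

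Pass to the isotope with unit $x$. The differential of any $\mu\in C$ then has the form $\mathsf L(u)$, and it is diagonalizable over $\mathbb Q$. So $u$ is a rational combination of orthogonal idempotents. Thus $\mu$ defines a Peirce parabolic $M_\mu N_\mu\supset Q$, which is proper unless $\mu$ is scalar.

Let the compact open subgroup $K$ fix $v$. Choose a compact open $K_Q\subset Q$ with $aK_Qa^{-1}\subset K$ for all $a$ as above. Let $f$ be the normalized characteristic function of the open set $K_Qx$. Then

$$\eta(v)(ax)=\langle v,\tilde\pi(a)\eta^*f\rangle.\tag{14}$$

Let $\mu_1,\dots,\mu_h$ generate $C$, and suppose $\mu_j$ is not scalar. The support of $f$ lies in $N_{\mu_j}\Omega_{M_{\mu_j}}$. By cuspidality, $\eta^*f$ is zero in the Jacquet module for $N_{\mu_j}$. So its average over some compact open subgroup $N_j^0\subset N_{\mu_j}$ vanishes.

If $\mu=\sum n_i\mu_i$ with all $n_i\geq 0$ and $n_j$ large, then $aN_j^0a^{-1}\subset K$, and (14) is zero. Hence all non-scalar exponents $n_j$ are bounded on the support.

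**If $k\geq1$, the integral of $\phi$ over every shell $\Sigma$ is zero.** Let $G^1$ be the open subgroup preserving $|\Delta|$. The functions $\eta(v)1_\Sigma$ form an admissible unitary $G^1$-module $\Pi\subset\mathcal S(\Sigma)$. By admissibility, integration on $\Pi$ is the inner product with some $\phi_0\in\Pi$. This $\phi_0$ is $G^1$-invariant.

Take a proper Peirce parabolic. Its group $N\subset G^1$ has unbounded orbits on the dense set $N\Omega_M$. Since $\phi_0$ has compact support, $\phi_0=0$. This proves the claim.

On the support of $\phi(y^{\pm1})$, the condition $|\Delta(y)|\to0$ forces $y\to0$. So a Schwartz function is constant on the part of that support lying in the sufficiently small shells. If $k\ge1$, these shells contribute zero to (1) and (4). If $k=0$ and $\pi$ is irreducible, $\phi$ is homogeneous under $F^\times$, so they contribute a geometric series. ∎

## 6. Proof of Theorem E

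The idea of passing functional equations through quadratic maps is due to F. Sato [Sa], who used it for complex powers of real polynomials.

Let $\mathcal S_0$ be the space of $\Phi\in\mathcal S(B^\times)$ with $\hat\Phi\in\mathcal S(B^\times)$. For $\Phi\in\mathcal S_0$, push $\Phi\,da$ forward by $a\mapsto ax_0a^*$, and push $\hat\Phi\,db$ forward by $b\mapsto b^*x_0^{-1}b$. These maps are submersions on $B^\times$, so the images have densities $\Theta,\Theta'\in\mathcal S(\Omega)$ with respect to $dx$.

Apply Weil's formula on $B$ with $c(a)=x_0a^*x^{-1}$. Since $\dim_FB=dr^2$, we obtain

$$\hat\Theta(x^{-1})=W_{x_0}(x)\,|\Delta(x)/\Delta(x_0)|^{dr/2}\,(\mathcal F^{-1}\Theta')(x)\qquad(x\in\Omega).\tag{15}$$

Both $x$ and $x^{-1}$ are bounded on the support of (15). So $\hat\Theta$ and $\mathcal F^{-1}\Theta'$ also lie in $\mathcal S(\Omega)$.

Put $s'=s+d/2-1=s+dr/2-m$ and $\phi'=\Gamma(s')^{-1}W_{x_0}\Gamma(s)^{-1}\phi$. Using (2), then (15), then (2) again,

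$$\begin{aligned}Z^+(\Theta,s,\phi)&=Z^-(\hat\Theta,1-s,\Gamma(s)^{-1}\phi)\\&=|\Delta(x_0)|^{-dr/2}\,Z^+(\mathcal F^{-1}\Theta',s',W_{x_0}\Gamma(s)^{-1}\phi)\\&=|\Delta(x_0)|^{-dr/2}\,Z^-(\Theta',1-s',\phi').\end{aligned}$$

Let $n$ be the degree of $B$ over its centre, and let $\|a\|$ be the normalized absolute value of the reduced norm. Then $|\Delta(aa^*)|$ equals $\|a\|^2$ if $d=1$ and $\|a\|$ otherwise. Unfold the first and last integrals. The powers of $|\Delta(x_0)|$ cancel, and we get

$$\int\Phi(a)\,\phi(a\cdot x_0)\,\|a\|^{s^\flat-\frac{n+1}2}da=\int\hat\Phi(b)\,\phi'(b^{-1}\cdot x_0)\,\|b\|^{1-s^\flat-\frac{n+1}2}db.$$

The operators $\Gamma$ and $W_{x_0}$ commute with $B^\times$. So $\phi(a\cdot x_0)$ and $\phi'(a\cdot x_0)$ both have the form $\vartheta(\pi(a^{-1})v)$ for a linear form $\vartheta$. Inside the integrals, $\vartheta$ may be averaged over a compact open subgroup. These functions then become matrix coefficients of $\tilde\pi$. By the functional equation of [GJ, Theorem 3.3], the function

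$$a\mapsto\bigl(\phi-\gamma^{\rm GJ}(s^\flat,\tilde\pi)\,\phi'\bigr)(a\cdot x_0)\,\|a\|^{s^\flat-\frac{n+1}2}\tag{16}$$

annihilates $\mathcal S_0$.

It remains to show that (16) is zero for generic $s$. Otherwise, up to a fixed twist, $\tilde\pi\|\cdot\|^{s^\flat}$ is a quotient of $\mathcal S(B^\times)/\mathcal S_0$. The Fourier transform embeds this module, again up to a fixed twist, in $\mathcal S(B\setminus B^\times)$.

Write $B=M_j(\mathbb D)$ with $\mathbb D$ a division algebra. The functions on the matrices of rank $i<j$ form a module parabolically induced from one on which $\mathrm{GL}_{j-i}(\mathbb D)$ acts by a fixed character. So the cuspidal support of every irreducible subquotient of $\mathcal S(B\setminus B^\times)$ meets a fixed finite set of characters of $\mathbb D^\times$. For $\tilde\pi\|\cdot\|^{s^\flat}$ this happens for only finitely many values of $q^{-s}$. Thus (16) vanishes generically, and by rationality it vanishes identically. Taking $a=1$ proves the formula.

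For the two special cases, we may take $x_0$ and $x$ diagonal. The form defining $W_{x_0}(x)$ is then a sum of $r^2$ scalar multiples of the norm form of a quaternion algebra, or of $E$. Its Weil index is $(\pm1)^r$ in the first case and $\gamma_\psi(N_{E/F})^{r^2}\omega_{E/F}(\Delta(x_0)\Delta(x))^r$ in the second. ∎
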